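\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}

\title{Walsh spider diffusions as time changes of two Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Walsh spider diffusion with three or more edges cannot live in a Brownian filtration, even after a time change. It can be obtained by a multi-parameter time change with one parameter for each edge. We show that two parameters always suffice. For diffusions on any finite metric graph, and for Walsh Brownian motion with an arbitrary spinning measure, the natural filtration is equal to the filtration of two independent one-dimensional Brownian motions along a random time change which runs one of them at a time. The proof combines a betting game on two tapes of coin tosses with a category argument.
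\end{abstract}

\maketitle

\section{Introduction}

A Walsh spider diffusion moves as an ordinary diffusion along the edges of a star, and each of its excursions from the center is sent into a randomly chosen edge. The process goes back to Walsh \cite{W78}. It was studied in depth by Barlow, Pitman and Yor \cite{BPY}, and extended to general graphs by Freidlin and Wentzell \cite{FW}; see also \cite{FS,KY,KPS}. Much of its interest comes from the random choice of edges. Tsirelson \cite{Ts} proved that with three or more edges this choice cannot be produced, without anticipation, from a Brownian motion of any dimension. Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY} identified the reason: just after the last visit to a set, a Brownian filtration can branch in at most two ways. A change of time does not remove this obstruction.

Several clocks do remove it. Bayraktar, Zhang and Zhang \cite{BZZ} built the spider with $N$ edges from $N$ independent reflecting diffusions, each run on its own clock. They noted that the resulting filtration escapes Tsirelson's theorem because $\R_+^N$ is only partially ordered. This raises the question of how many parameters are really needed. Since one Brownian motion provides a two-way branching, a natural guess is $\lceil N/2\rceil$. If so, no finite number would be enough for a continuum of rays.

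In this paper we show that the answer is two for every $N\geq 3$; see Theorem~\ref{thm}. The same two parameters suffice for an arbitrary spinning measure and for every finite metric graph, with or without cycles. Moreover, no information is wasted: the time changed filtration of the two Brownian motions is exactly the natural filtration of the diffusion. Thus Tsirelson's obstruction disappears entirely as soon as there is a second parameter.

The main difficulty is that the edge of a long excursion is decided at its very start. We have to make that edge almost a function of two Brownian paths, although the edges of all small excursions remain random. We achieve this in a discrete game, where a player who receives random labels bets on two tapes of coin tosses. The label of his first big win can be predicted from the tapes alone, with probability arbitrarily close to one (Proposition~\ref{prop:game}). The game exists because a rooted tree of any degree embeds in the plane as an ordered set. Two clocks can therefore follow any branch of a tree and learn nothing about the other branches. We then play the game along the diffusion near the vertices. It takes little time and so changes a given time allocation only slightly, and Baire's theorem turns approximate predictions into an exact representation.

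The closest earlier work is \cite{BZZ}, whose framework we use. Its construction, which is explicit, is extended there to graphs without cycles, and has since been applied to limit theorems for perturbed random walks \cite{Pi}. Two-parameter constructions of skew Brownian motions, where there are two edges, appear in \cite{BBKM}. For multi-parameter time changes in general we refer to \cite{Ku,Ma,W81}. Several ingredients of our proof are classical. These are Knight's theorem, the fact that trees have dimension at most two in the sense of \cite{DM}, and the sharing of a secret bit between two independent bits (see \cite{Sh}). The idea of finding an isomorphism as a generic point of a space of couplings comes from the Burton--Rothstein method in ergodic theory; see \cite{BKS}. Generating a filtration by successive approximations is familiar from Vershik's theory; see \cite{ES}.

Section~\ref{sec2} fixes the setting and states the theorem. Section~\ref{sec3} contains the proof, followed by two corollaries and a question.

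\section{Preliminary and main result}\label{sec2}

Let $\Gamma$ be a connected metric graph with finitely many edges and a finite, nonempty set $V$ of vertices. Each edge $e$ is identified with an interval $[0,l_e]$ or $[0,\infty)$, whose finite end points are vertices. Cycles, loops and multiple edges are allowed. The ends of edges which meet at $v\in V$ are called the \emph{directions} at $v$. They are numbered $1,\dotso,N_v$, and carry weights $\alpha_{v,j}>0$ with $\sum_j\alpha_{v,j}=1$. On each edge we are given bounded Lipschitz functions $b_e$ and $\sigma_e$, with $\inf\sigma_e>0$. By \cite{FW} there is a diffusion on $\Gamma$ with generator and vertex conditions
\begin{equation}\label{eq:generator}
Af=\tfrac12\sigma_e^2f''+b_ef' \ \text{ on } e,\qquad \sum_{j=1}^{N_v}\alpha_{v,j}D_jf(v)=0\ \text{ for } v\in V,
\end{equation}
where $D_j$ is the derivative in direction $j$. A vertex with $N_v=1$ is reflecting. When $\Gamma$ is a star we recover the spider diffusions of \cite{BZZ}.

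We also allow infinitely many rays. Let $\mu$ be a Borel probability measure on the unit circle. The Walsh Brownian motion with spinning measure $\mu$ is the planar diffusion whose modulus is a reflecting Brownian motion, and whose excursions from the origin run along independent rays with law $\mu$; see \cite{BPY}.

\begin{assume}\label{assume}
The process $X$ is one of the following.
\begin{enumerate}[(i)]
\item The diffusion \eqref{eq:generator} on $\Gamma$, started at a fixed point.
\item The Walsh Brownian motion with spinning measure $\mu$, started at the origin.
\end{enumerate}
\end{assume}

We write $(\cG_t)$ for the usual augmentation of the natural filtration of $X$. We say that $X$ is a diffusion in a larger filtration if it is Markov in that filtration, with the same transition function.

Let $B^1,\dotso,B^d$ be independent standard one-dimensional Brownian motions. For $s\in\R_+^d$, let $\cF_s$ be the completion of $\sigma(B^k(r):r\leq s_k,\ k\leq d)$, and let $\cF_\infty$ be the completion of $\sigma(B^1,\dotso,B^d)$. We order $\R_+^d$ coordinatewise.

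\begin{definition}
A random variable $\tau\in\R_+^d$ is a \emph{stopping point} if $\{\tau\leq s\}\in\cF_s$ for all $s$. In that case
\[
\cF_\tau:=\{A\in\cF_\infty:\ A\cap\{\tau\leq s\}\in\cF_s \text{ for all } s\in\R_+^d\}.
\]
A \emph{$d$-parameter random time change} is a continuous non-decreasing process $T=(T_1,\dotso,T_d)$ with $T(0)=0$, such that each $T(t)$ is a stopping point.
\end{definition}

Our main result is the following.

\begin{thm}\label{thm}
Let $X$ satisfy Assumption~\ref{assume} and let $\epsilon>0$. On the probability space of $X$ there are two independent standard Brownian motions $B^1,B^2$, and a two-parameter random time change $T$ for their filtration, with the following properties.
\begin{enumerate}[(i)]
\item $\cF_{T(t)}=\cG_t$ for all $t\geq0$. In particular, $X$ is a measurable function of $(B^1,B^2)$ and a diffusion in the filtration $(\cF_{T(t)})$.
\item $T_1$ and $T_2$ are absolutely continuous. Almost surely, for almost every $t$, exactly one of $T_1'(t)$ and $T_2'(t)$ is nonzero, and it is at most $1$.
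\item $\E\big[\sup_{t\geq0}\big(t-T_1(t)-T_2(t)\big)\big]\leq\epsilon$.
\end{enumerate}
The number two is optimal. If $N_v\geq3$ for some vertex, or if $\mu$ is not carried by two points, then no process with the law of $X$ is a diffusion in a continuous one-parameter time change of a Brownian filtration of any finite dimension.
\end{thm}

The last assertion is a direct consequence of \cite{Ts,BEKSY}. The new part is (i)--(iii).

\begin{remark}
Since $X$ and $T$ are measurable functions of $(B^1,B^2)$, the construction can be applied to any given pair of independent Brownian motions. Unlike in \cite{BZZ}, the position $X(t)$ is obtained from the two paths up to $T(t)$, and we do not express it through their current values. The time change is neither explicit nor unique. In fact the proof shows that a generic time allocation works.
\end{remark}

\begin{remark}
Let $g$ be the end of an optional set in a Brownian filtration. By \cite{BEKSY}, the $\sigma$-algebra just after $g$ is generated by the $\sigma$-algebra at $g$ and at most one further event. For Walsh Brownian motion and its last zero $g$ before time $1$, the angle of $X(1)$ is $\cG_{g+}$-measurable and independent of $\cG_g$. Taking $\mu$ uniform in Theorem~\ref{thm}, we see that along a two-parameter time change a whole uniform random variable can appear just after $g$.
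\end{remark}

\section{Proof of Main Result}\label{sec3}

We look for $B^1$ and $B^2$ inside the filtration of $X$. Let us first record the properties of $X$ that will be used, beginning with case (i) of Assumption~\ref{assume}. At the point at distance $y$ from a vertex $v$ in a given direction, put
\[
R_v:=\int_0^y\exp\Big(-\int_0^z\frac{2b(r)}{\sigma^2(r)}\,dr\Big)dz,
\]
where $b,\sigma$ are the coefficients of that edge written in the coordinate $y$. Fix $h_0>0$ so small that the neighborhoods $\{R_v\leq h_0\}$ are disjoint stars, all of whose legs reach the level $h_0$. The following facts are standard; see \cite{FW} and \cite[Section 2]{FS}.
\begin{enumerate}[(P1)]
\item $X$ is continuous and strong Markov in $(\cG_t)$, and $\{t:X(t)\in V\}$ is almost surely Lebesgue null.
\item There is a $(\cG_t)$-Brownian motion $\beta$ such that, while $X$ is inside an edge $e$, its coordinate satisfies $dy=b_e(y)\,dt+\sigma_e(y)\,d\beta$. Hence, while $0<R_v(X)<h_0$, we have $dR_v(X)=a(X)\,d\beta$ for a function $a$ bounded in absolute value by a constant $a_0$.
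\item Suppose that $X$ is at $v$ at a stopping time $S$, and let $0<h\leq h_0$. Then $R_v(X)$ reaches $h$ in finite time after $S$. Given $\cG_S$, it does so in direction $j$ with probability $\alpha_{v,j}$.
\end{enumerate}

In case (ii), cut the circle into $2^l$ equal half-open arcs, discard those of $\mu$-measure zero, and merge the rays in each remaining arc. This turns $X$ into a process $X^{(l)}$ on a finite star. It satisfies (P1)--(P3) in the filtration $(\cG_t)$, with $\beta$ the martingale part of $|X|$. Each $X^{(l)}$ is a continuous function of $X^{(l+1)}$, and together they determine $X$. By a \emph{finite model} we mean one of the $X^{(l)}$ in case (ii), and $X$ itself in case (i). A \emph{test variable} is a bounded continuous function of finitely many values of a finite model. Test variables are dense in the separable space $L^1(\cG_\infty)$. Those which use only times before $u$ are dense in $L^1(\sigma(X(r):r<u))$.

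Next we introduce the space of time allocations. Let
\[
K:=\{z\in[-1,1]^2:\ z_1z_2=0\}.
\]
Let $H^\circ_t=(1,0)$ if $\lfloor t\rfloor$ is even, and $H^\circ_t=(0,1)$ otherwise. Denote by $\cS$ the set of $K$-valued, $(\cG_t)$-progressively measurable processes $H$ at finite distance from $H^\circ$ in the metric
\[
\rho(H,\tilde H):=\E\int_0^\infty|H_t-\tilde H_t|\,dt .
\]
Processes at distance zero are identified. Since $K$ is closed, $(\cS,\rho)$ is complete. For $H\in\cS$ and $k=1,2$ put
\[
M^k(t):=\int_0^tH^k_r\,d\beta_r,\qquad T_k(t):=\int_0^t(H^k_r)^2\,dr .
\]
For two elements of $\cS$, the bound $|H^k|\leq1$ and Doob's inequality give
\begin{equation}\label{eq:stability}
\E\sup_t|T_k(t)-\tilde T_k(t)|\leq2\rho(H,\tilde H),\qquad \E\sup_t|M^k(t)-\tilde M^k(t)|^2\leq8\rho(H,\tilde H).
\end{equation}
Comparison with $H^\circ$ shows that $T_k(\infty)=\infty$ almost surely. The martingales $M^1$ and $M^2$ are orthogonal. By Knight's theorem \cite[Theorem V.1.9]{RY}, there are independent Brownian motions $B^1,B^2$ with
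\[
M^k(t)=B^k(T_k(t)),\qquad k=1,2 .
\]
We write $B^H=(B^1,B^2)$. It is $\cG_\infty$-measurable, and we call $H$ \emph{generating} if $B^H$ generates $\cG_\infty$ up to null sets. The first lemma reduces the theorem to the existence of such an $H$.

\begin{lemma}\label{lem:generating}
Let $H\in\cS$ be generating. For every finite $(\cG_t)$-stopping time $S$, the variable $T(S)$ is a stopping point for the filtration of $B^H$, and $\cF_{T(S)}=\cG_S$. Moreover, $H\neq0$ almost everywhere.
\end{lemma}

\begin{proof}
For a pair $f=(f_1,f_2)$ of step functions with compact support, let
\[
\cE_s(f):=\prod_{k=1}^2\exp\Big(\int_0^{s_k}f_k\,dB^k-\frac12\int_0^{s_k}f_k^2\,dr\Big),\qquad \cE(f):=\cE_{(\infty,\infty)}(f).
\]
The variables $\cE(f)$ are total in $L^2(\cF_\infty)=L^2(\cG_\infty)$. The process $t\mapsto\cE_{T(t)}(f)$ is the stochastic exponential of $\sum_k\int f_k(T_k)\,dM^k$, whose bracket is bounded. Therefore
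\begin{equation}\label{eq:twoconditionings}
\E[\cE(f)\,|\,\cF_s]=\cE_s(f),\qquad \E[\cE(f)\,|\,\cG_S]=\cE_{T(S)}(f).
\end{equation}

Let $A\in\cG_S$ and $s\in\R_+^2$, and put $A':=A\cap\{T(S)\leq s\}\in\cG_S$. Let $f^s:=(f_k\one_{[0,s_k]})_{k=1,2}$. On $A'$ we have $\cE_{T(S)}(f)=\cE_{T(S)}(f^s)$. Applying \eqref{eq:twoconditionings} to $f$ and to $f^s$, we get
\[
\E[\one_{A'}\cE(f)]=\E[\one_{A'}\cE(f^s)]=\E[\one_{A'}\cE_s(f)]=\E\big[\P(A'\,|\,\cF_s)\,\cE(f)\big].
\]
By totality, $A'\in\cF_s$. Hence $T(S)$ is a stopping point and $\cG_S\subset\cF_{T(S)}$.

Conversely, let $A\in\cF_{T(S)}$. Let $\tau_n$ be $T(S)$ rounded up to $2^{-n}\mathbb Z^2$. Then $A\cap\{\tau_n=s\}\in\cF_s$ for every $s$ in this lattice, so $\E[\one_A\cE(f)]=\E[\one_A\cE_{\tau_n}(f)]$. Since $\sup_s\cE_s(f)$ is integrable, we may let $n\to\infty$ and obtain
\[
\E[\one_A\cE(f)]=\E[\one_A\cE_{T(S)}(f)]=\E\big[\P(A\,|\,\cG_S)\,\cE(f)\big].
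\]
By totality, $A\in\cG_S$.

Finally, the martingale $U_t:=\int_0^t\one_{\{H_r=0\}}\,d\beta_r$ is orthogonal to $M^1$ and $M^2$. Thus $\E[U_t\cE(f)]=\E[U_t\cE_{T(t)}(f)]=0$ for all $f$, and $U$ vanishes.
\end{proof}

\begin{lemma}\label{lem:continuity}
If $H_n\to H$ in $\cS$, then $B^{H_n}\to B^H$ locally uniformly in probability.
\end{lemma}

\begin{proof}
We mark the objects built from $H_n$ by the index $n$. Given $s\geq0$, choose $t$ with $T_k(t)=s$. Then
\[
|B^k_n(s)-B^k(s)|\leq|B^k_n(s)-B^k_n(T_{n,k}(t))|+|M^k_n(t)-M^k(t)| .
\]
By \eqref{eq:stability}, the last term and $|s-T_{n,k}(t)|$ tend to zero in probability, uniformly in $s$. Each $B_n^k$ is a Brownian motion, so the law of its modulus of continuity on a bounded interval does not depend on $n$. The claim follows.
\end{proof}

We now turn to the game. Fix a probability vector $\alpha=(\alpha_1,\dotso,\alpha_N)$ and an integer $w\geq1$. Let $\cW$ be the set of words of length $1,\dotso,w$ in the letters $1,\dotso,N$, and let $n:=|\cW|$. We list $\cW$ in dictionary order in two ways: first with the alphabet $1<\dotso<N$, and then with the alphabet $N<\dotso<1$. In both lists a word precedes its extensions. Let $p_1(u),p_2(u)\in\{1,\dotso,n\}$ be the positions of $u$ in the two lists. A word counts as a prefix of itself.

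\begin{lemma}\label{lem:tree}
We have $p_1(u')\leq p_1(u)$ and $p_2(u')\leq p_2(u)$ if and only if $u'$ is a prefix of $u$.
\end{lemma}

\begin{proof}
If one of two distinct words is a prefix of the other, it comes first in both lists. Otherwise the first letter in which they differ decides their order, and it does so in opposite ways in the two lists.
\end{proof}

We say that $u$ has \emph{type} $(j,r)$ if its last letter is $j$ and this letter occurs exactly $r$ times in $u$. For $1\leq j\leq N$ and $1\leq r\leq w$, define the \emph{pattern}
\[
\pi_{j,r}:\cW\to\{-1,1\},\qquad \pi_{j,r}(u)=1 \iff u \text{ has type }(j,r).
\]
The patterns are distinct, because the word made of $r$ letters $j$ has type $(j,r)$.

Take two \emph{tapes}, that is, two independent sequences of independent fair signs. Cut both into \emph{pages} of $n$ signs. On a given page, let $\xi(u)$ be the product of sign number $p_1(u)$ of the first tape and sign number $p_2(u)$ of the second. Then $\xi$ is uniformly distributed on $\{-1,1\}^{\cW}$. Each page also comes with independent \emph{labels} $\omega_1,\dotso,\omega_w$ of law $\alpha$, which are independent of the tapes and of the other labels. A player uncovers the signs of each tape in their order. A word is \emph{open} once both of its signs on the current page have been uncovered.

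\begin{definition}\label{def:game}
Every bet of the player doubles his capital or reduces it to zero. Starting with the first page, he proceeds as follows.
\begin{enumerate}[(a)]
\item \emph{Search.} At step $t=1,\dotso,w$ he is given the capital $2^{-(n-t+1)}$ and is shown $\omega_t$. Let $u=\omega_1\dotsm\omega_t$. He uncovers the first tape up to position $p_1(u)$ of the page, and then the second tape up to position $p_2(u)$, betting that $\xi(u)=1$. If he wins, he goes to (b). If he loses, he goes to step $t+1$, or to the next page if $t=w$.
\item \emph{Verification.} Let $(j,r)$ be the type of $u$. He uncovers the rest of the page on the first tape, and then on the second. Whenever a sign is about to open a word $u'$, he bets that $\xi(u')=\pi_{j,r}(u')$. At his first loss he goes to the next page. If he wins all these bets, the game ends with the \emph{result} $(m,j)$, where $m$ is the number of the page.
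\end{enumerate}
An \emph{observer} sees the tapes but not the labels. He looks for the first page on which $\xi=\pi_{j,r}$ for some $j$ and some $r\leq\alpha_jw$. If this is page $m$, he announces $(m,j)$.
\end{definition}

Signs left over on an abandoned page are uncovered at the start of the next search.

\begin{prop}\label{prop:game}
The game has the following properties.
\begin{enumerate}[(i)]
\item Each bet involves uncovering at most $4n$ signs, from a sequence of tapes which is known when the bet starts. The bet is won if and only if the last of these signs takes a value which is determined by what was seen before it.
\item The capital staked in a bet lies between $2^{-n}$ and $1/2$. The capital reaches $1$ exactly when the game ends. If the result is $(m,j)$, then $j$ is the last label shown, and exactly $mn$ signs of each tape have been uncovered.
\item The expected number of bets is at most $n2^n$.
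\item The observer announces the result with probability at least $1-\sqrt{N/w}-N/w$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tree}, after step $t$ of the search the open words are exactly the $t$ prefixes of $u=\omega_1\dotsm\omega_t$. So step $t$ opens only $u$, and does so with its last sign. A bet uses signs of at most two pages, and (i) follows. After a win at step $t$ the capital is $2^{-(n-t)}$, and exactly $n-t$ words remain to be opened. This gives (ii).

Let $n_j$ be the number of occurrences of $j$ among $\omega_1,\dotso,\omega_w$. We claim that, once a page is reached, the game ends on it with label $j$ if and only if
\begin{equation}\label{eq:win}
\xi=\pi_{j,r}\quad\text{for some } r\leq n_j .
\end{equation}
Suppose that \eqref{eq:win} holds. Exactly one prefix of $\omega_1\dotsm\omega_w$ has type $(j,r)$. The search first wins at this prefix, and the verification succeeds. Conversely, suppose that the search wins at a word $u$ of type $(j,r)$ and that the verification succeeds. Then $r\leq n_j$, and $\xi=\pi_{j,r}$ everywhere except possibly at the proper prefixes of $u$. At those prefixes both functions equal $-1$. This proves the claim.

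Since $\sum_jn_j=w$, the event that \eqref{eq:win} holds for some $j$ has probability $w2^{-n}$. The pages are independent, and each involves at most $n$ bets. This gives (iii).

Call a page \emph{relevant} if $\xi=\pi_{j,r}$ for some $j$ and some $r\leq\max(n_j,\alpha_jw)$. Call it \emph{ambiguous} if in addition $r>\min(n_j,\alpha_jw)$. If the first relevant page is not ambiguous, then the observer announces the result. A page is relevant with probability at least $w2^{-n}$. It is ambiguous with probability at most
\[
2^{-n}\sum_{j=1}^N\big(\E|n_j-\alpha_jw|+1\big)\leq2^{-n}\sum_{j=1}^N\big(\sqrt{\alpha_jw}+1\big)\leq2^{-n}\big(\sqrt{Nw}+N\big).
\]
The pages are identically distributed, so the probability that the first relevant page is ambiguous is the ratio of these two probabilities. This gives (iv).
\end{proof}

\begin{remark}
Lemma~\ref{lem:tree} is the point at which a second tape is needed. It ensures that the search reveals nothing about the words off the current branch. The capital required at step $t$ is therefore the same for all labels, and can be fixed before the label is drawn. This is the situation of a Walsh diffusion leaving a vertex: one fixes a height, and then finds out in which direction it is reached.
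\end{remark}

In the next proposition $X$ plays the game, with its distance from the vertex as the capital. The signs are written on the two Brownian motions.

\begin{prop}\label{prop:vertex}
Let $X$ denote a finite model, and let $v\in V$, $0<h\leq h_0$ and $\eta>0$. There is a Borel map
\[
D_v:\mathcal C(\R_+;\R)^2\to\{1,\dotso,N_v\}\times\R_+^2
\]
with the following property. Let $S$ be a stopping time with $X(S)=v$ on $\{S<\infty\}$. Let $S'$ be the first time after $S$ at which $R_v(X)=h$, and let $J$ be the direction of $X(S')$. Then there is a progressively measurable $K$-valued process $H$ on $[S,S')$ such that, on $\{S<\infty\}$, the following holds with conditional probability at least $1-\eta$ given $\cG_S$. With $\tau_k(t):=\int_S^t(H^k_r)^2dr$, every pair $\gamma=(\gamma^1,\gamma^2)$ of continuous paths such that
\begin{equation}\label{eq:tapes}
\gamma^k(\tau_k(t))=\int_S^tH^k_r\,d\beta_r,\qquad t\in[S,S'],\ k=1,2,
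\end{equation}
satisfies $D_v(\gamma)=(J,\tau_1(S'),\tau_2(S'))$.
\end{prop}

\begin{proof}
Consider the game with $N=N_v$ and $\alpha=(\alpha_{v,j})_j$. Choose $w$ so large that the observer fails with probability at most $\eta/2$. Then choose $\theta\in(0,1/4)$ with $2\theta n2^n\leq\eta/2$, and put
\[
\kappa:=\frac{\theta\,2^{-n}h}{4na_0}.
\]
Write $R=R_v(X)$. A capital $c$ will correspond to the height $R=ch$. We set $H=0$ except during the moves described below.

\emph{Labels.} Suppose that $X$ is at $v$ and that the player is to be given the capital $c$. We wait until $R=ch$, and show him the direction of $X$ as his label. By (P3), it has law $\alpha$ given the past.

\emph{Bets.} Suppose that $R=x=ch$, and that the next bet involves $L\leq4n$ signs. We let $R$ make $L$ successive moves. Move $i$ ends when $R$ first differs by $\Delta_i$ from its value at the start of the move, where
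\[
\Delta_i:=\frac{\theta x}{4n}\quad\text{for } i<L,\qquad \Delta_L:=(1-2\theta)x .
\]
During these moves $R$ stays in $(0,2x)\subset(0,h)$. By (P2), the sign $\chi_i$ of move $i$ is fair given the past. We show $\zeta_i\chi_i$ to the player as the $i$-th sign of the bet. Here $\zeta_i=1$ for $i<L$, and $\zeta_L$ is the value of the last sign which wins the bet. Thus the player wins if and only if the last move is upward. If the $i$-th sign belongs to tape $k$, then during move $i$ we put
\[
H^k:=\zeta_i\,\frac{\kappa}{\Delta_i}\,a(X),\qquad H^{3-k}:=0 .
\]
Since $\Delta_i\geq\kappa a_0$, this process takes values in $K$. During the move, the increment of $\int H^kd\beta$ is $\zeta_i\kappa/\Delta_i$ times that of $R$. So it stays in $(-\kappa,\kappa)$ until the move ends, and it then equals $\kappa$ times the sign shown.

After the last move we wait until $R$ hits $0$ or $2x$. We say that an \emph{accident} occurs if it hits $0$ although the player has won, or $2x$ although he has lost. At the end of the last move, $R$ is within $3\theta x$ of the intended end point. An accident therefore has conditional probability at most $3\theta/2\leq2\theta$. If there is no accident, then $R$ again equals $h$ times the capital, and we continue with the next label or bet. After an accident we put $H=0$ until $S'$.

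\emph{Probability of success.} For the purpose of this estimate, continue the game after an accident with auxiliary independent labels and signs. Each new label has law $\alpha$ and each new sign is fair, given all earlier ones and $\cG_S$. So the record of labels and signs seen by the player has the same law as in Definition~\ref{def:game}. By Proposition~\ref{prop:game}(iii), an accident occurs with probability at most $2\theta n2^n\leq\eta/2$. By Proposition~\ref{prop:game}(ii), the record contains all signs up to the end of the last page played. It thus determines whether the observer announces the result. Hence, with conditional probability at least $1-\eta$, there is no accident and the observer is right. On this event the game ends exactly at time $S'$, and its result is $(m,J)$ for some $m$.

\emph{The map $D_v$.} Given a continuous path $\gamma^k$, consider the successive times at which it has moved by $\kappa$ from its value at the previous such time, starting at time $0$. Take the signs of these increments as tape $k$. If the observer announces $(m,j)$ for these tapes, let $D_v(\gamma)$ consist of $j$ and, for $k=1,2$, the $(mn)$-th of these times for $\gamma^k$. If he announces nothing, give $D_v(\gamma)$ a fixed value. This map is Borel.

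Suppose that the above event occurs and that \eqref{eq:tapes} holds. The first $mn$ signs read from $\gamma^k$ are those shown to the player, and the last of them is completed at time $\tau_k(S')$. The observer stops at page $m$, and so does not look at any later sign. Hence $D_v(\gamma)=(J,\tau_1(S'),\tau_2(S'))$.
\end{proof}

We can now show that any allocation can be changed slightly so that a given test variable is almost recovered from the two Brownian motions.

\begin{prop}\label{prop:density}
Let $H\in\cS$, let $Z$ be a test variable, and let $\delta>0$. There are $\tilde H\in\cS$ and a bounded measurable function $\Phi$ such that
\[
\rho(H,\tilde H)<\delta\qquad\text{and}\qquad\E\big|Z-\Phi(B^{\tilde H})\big|<\delta .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a step approximation.} Choose $t_*$ such that $Z$ depends only on times before $t_*-1$. Approximating $H$ by elementary processes, we find a grid $0=u_0<\dotso<u_q=t_*$ and $\R^2$-valued test variables $g_i(X)$ with
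\begin{equation}\label{eq:steps}
\sum_{i=0}^{q-1}\E\int_{u_i}^{u_{i+1}}|g_i(X)-H_t|\,dt<\frac\delta4 .
\end{equation}
Here $g_0$ is constant, and $g_i$ depends only on times strictly before $u_i$. All the $g_i$ and $Z$ can be expressed through a single finite model. From now on we denote this model by $X$, and we write $Z=F(X)$. Choose a Borel map $\Pi:\R^2\to K\setminus\{0\}$ with $|\Pi(z)-z|\leq\operatorname{dist}(z,K)+\delta/(4t_*)$. Then
\begin{equation}\label{eq:projection}
|\Pi(z)-z'|\leq2|z-z'|+\frac{\delta}{4t_*},\qquad z\in\R^2,\ z'\in K .
\end{equation}

\emph{Step 2: the new allocation.} Let $0<h\leq h_0$ and $\eta>0$. Let $S_1$ be the first time at which $X$ is in $V$. Given $S_i$, let $S_i'$ be the first later time at which $R_v(X)=h$, where $v=X(S_i)$. Let $S_{i+1}$ be the first visit to $V$ after $S_i'$. We call the intervals $[S_i,S_i')$ \emph{vertex phases}. By continuity, only finitely many of them meet a bounded interval. Let $\lambda(t)$ be the amount of time in $[0,t]$ spent outside the vertex phases, and let
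\[
Y(u):=X\big(\inf\{t:\lambda(t)>u\}\big),\qquad u<\lambda(\infty).
\]
Thus $Y$ is the path of $X$ with the vertex phases cut out. Define $\tilde H$ as follows.
\begin{itemize}
\item If $t<t_*$ lies in a vertex phase, let $\tilde H_t$ be given by Proposition~\ref{prop:vertex}, with parameters $h$ and $\eta$.
\item If $t<t_*$ lies outside the vertex phases and $u_i\leq\lambda(t)<u_{i+1}$, let $\tilde H_t:=\Pi(g_i(Y))$.
\item If $t\geq t_*$, let $\tilde H_t:=H_t$.
\end{itemize}
In the second case $g_i(Y)$ depends only on the path of $X$ before time $t$. Hence $\tilde H\in\cS$.

\emph{Step 3: choice of $h$ and $\eta$.} Neither $\lambda$ nor $Y$ depends on $\eta$. During the vertex phases $X$ lies in $\bigcup_v\{R_v\leq h\}$. By (P1), almost surely $\lambda(t)\to t$ and $Y(u)\to X(u)$ for all $t$ and $u$ as $h\to0$. Moreover, for almost every $t\in(u_i,u_{i+1})$, the following holds for all small $h$: the time $t$ lies outside the vertex phases, and $\lambda(t)\in(u_i,u_{i+1})$. Now use \eqref{eq:steps}, \eqref{eq:projection}, the continuity of the $g_i$, and the bound $|\tilde H-H|\leq2$ in the vertex phases. Dominated convergence gives
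\[
\limsup_{h\to0}\,\sup_{\eta>0}\,\rho(H,\tilde H)\leq\frac{3\delta}4 .
\]
Let $\Omega_1:=\{\lambda(t_*)>t_*-1\}$. On this event $F(Y)$ is defined. We fix $h$ so small that $\rho(H,\tilde H)<\delta$ for every $\eta$, and that
\begin{equation}\label{eq:error1}
2\|F\|_\infty\P(\Omega_1^c)+\E\big[|F(X)-F(Y)|\,\one_{\Omega_1}\big]<\frac\delta2 .
\end{equation}
Let $\Omega_2$ be the event that the conclusion of Proposition~\ref{prop:vertex} holds for every vertex phase which starts before $t_*$. For every integer $i$ we have $\P(\Omega_2^c)\leq\P(S_i<t_*)+i\eta$. Taking first $i$ large and then $\eta$ small, we arrange that
\begin{equation}\label{eq:error2}
2\|F\|_\infty\P(\Omega_2^c)<\frac\delta2 .
\end{equation}

\emph{Step 4: decoding.} Let $B=B^{\tilde H}$, and let $T$ be the clock of $\tilde H$. We show that on $\Omega_1\cap\Omega_2$ the restriction of $Y$ to $[0,t_*-1)$ is almost surely a measurable function of $B$.

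We need a pathwise version of the equation in (P2). Extend $b_e$ and $\sigma_e$ to bounded Lipschitz functions on $\R$. For $y\in\R$ and a continuous path $\gamma$, let $\Psi_e(y,\gamma)(t)$ be the upper limit of the Euler approximations with mesh $2^{-l}$, started at $y$ and driven by $\gamma$. The map $\Psi_e$ is Borel, and $\Psi_e(y,\gamma)(t)$ depends only on $y$ and on the restriction of $\gamma$ to $[0,t]$. When $\gamma$ is a Brownian motion independent of $y$, the approximations converge almost surely and locally uniformly to the solution. Therefore, after a stopping time $S$ at which $X$ is inside $e$ with coordinate $y$, the coordinate is $\Psi_e(y,\beta(S+\cdot)-\beta(S))$ until the next visit to $V$.

Let $t_1:=\inf\{t:\lambda(t)>t_*-1\}$. On $\Omega_1$ we have $t_1<t_*$, and every vertex phase which starts before $t_1$ ends by time $t_1$. Cut $[0,t_1]$ into finitely many pieces at the stopping times $S_i$, $S_i'$ and $\inf\{t:\lambda(t)>u_i\}$. Suppose that at the start $S$ of a piece we have computed
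\[
T(S),\qquad\lambda(S),\qquad X(S),\qquad (Y(u))_{u<\lambda(S)}
\]
from $B$. This is trivially possible for $S=0$. Put $\gamma^k:=B^k(T_k(S)+\cdot)-B^k(T_k(S))$.

If $X(S)$ is a vertex $v$, the piece is a vertex phase and $\gamma$ satisfies \eqref{eq:tapes}. On $\Omega_2$, the value $D_v(\gamma)$ gives the increment of $T$ over the piece and the direction of $X$ at its end. Since $R_v(X)=h$ at that time, this determines the position of $X$. The value of $\lambda$ does not change.

Otherwise $X(S)$ lies inside an edge $e$. On the piece, $\tilde H$ is a constant element of $K\setminus\{0\}$, which is determined by the data at $S$. Let $c$ be its nonzero coordinate and $k$ the index of that coordinate. Until the end of the piece,
\[
\beta(S+t)-\beta(S)=c^{-1}\gamma^k(c^2t).
\]
Inserting the right-hand side into $\Psi_e$, we obtain the path of $X$ on the piece. The piece ends when this path reaches $V$, or when $\lambda(S)+t$ reaches the next grid point or $t_*-1$. So we obtain its duration $t$ as well. Over the piece, $\lambda$ increases by $t$, the clock $T_k$ increases by $c^2t$, and the other clock does not move.

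In both cases we have computed the data at the start of the next piece. The recursion can be run on any pair of continuous paths. Let $\Phi$ be $F$ evaluated at its output, and let $\Phi:=0$ if the recursion breaks down or does not finish. Then $\Phi$ is measurable, $|\Phi|\leq\|F\|_\infty$, and $\Phi(B)=F(Y)$ almost surely on $\Omega_1\cap\Omega_2$. By \eqref{eq:error1} and \eqref{eq:error2}, we conclude that $\E|Z-\Phi(B)|<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $(Z_i)$ be a sequence of test variables which is dense in $L^1(\cG_\infty)$. For $i,l\geq1$ put
\[
\mathcal O_{i,l}:=\big\{H\in\cS:\ \E|Z_i-\Phi(B^H)|<1/l\ \text{ for some bounded continuous }\Phi\big\}.
\]
By Lemma~\ref{lem:continuity}, this set is open. Every $B^H$ has the Wiener measure as its law, and bounded continuous functions are dense in $L^1$ of that measure. So Proposition~\ref{prop:density} shows that $\mathcal O_{i,l}$ is dense. By Baire's theorem, $\bigcap_{i,l}\mathcal O_{i,l}$ is dense in $\cS$. For $H$ in this intersection, every $Z_i$ is almost surely a function of $B^H$, so $H$ is generating.

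Choose such an $H$ with $\rho(H,H^\circ)\leq\epsilon/2$. Lemma~\ref{lem:generating} gives (i), and it gives (ii) because $T_k'=(H^k)^2$. Since $|H^\circ|=1$, we have
\[
\sup_t\big(t-T_1(t)-T_2(t)\big)=\int_0^\infty(1-|H_t|^2)\,dt\leq2\int_0^\infty|H_t-H_t^\circ|\,dt,
\]
which gives (iii).

For the last assertion we use the following theorem from \cite{Ts,BEKSY}. Let $N\geq3$ vectors have sum zero and span a space of dimension $N-1$. In a Brownian filtration, a continuous martingale which starts at zero and stays in the union of the $N$ half-lines spanned by these vectors is identically zero.

Suppose that $X$ is a diffusion in $(\mathcal H_{C(t)})$, where $(\mathcal H_s)$ is a Brownian filtration and $C$ is a continuous time change with $C(0)=0$. Take a finite model with a vertex $v$ such that $N:=N_v\geq3$. Write $\alpha=(\alpha_{v,j})_j$, and let $\mathbf e_1,\dotso,\mathbf e_N$ be the standard basis of $\R^N$. Let $S$ be the first visit to $v$, which is finite with positive probability. Let $S'$ be the first later time at which $R_v(X)=h_0$. Put $U_t:=0$ for $t\leq S$, and
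\[
U_t:=h_0^{-1}R_v(X(t))\,(\mathbf e_j-\alpha)\quad\text{if } t\in[S,S'] \text{ and } X(t) \text{ lies in direction } j.
\]
Keep $U$ constant after $S'$. By (P2), (P3) and the Markov property, $U_t=\E[U_\infty\,|\,\mathcal H_{C(t)}]$. The continuous martingale $\hat U_s:=\E[U_\infty\,|\,\mathcal H_s]$ therefore satisfies $\hat U_{C(t)}=U_t$, and it is constant after $C(\infty)$. As $C$ is continuous, $\hat U$ stays in the union of the half-lines spanned by the vectors $\alpha_{v,j}(\mathbf e_j-\alpha)$. These vectors have sum zero and span a space of dimension $N-1$. Since $\hat U$ starts at zero and does not vanish, this contradicts the quoted theorem.
\end{proof}

Let us draw two consequences. The first is that the result does not depend on the speed at which $X$ moves.

\begin{cor}\label{cor:speed}
Let $(C(t))_{t\geq0}$ be a continuous non-decreasing family of finite $(\cG_t)$-stopping times with $C(0)=0$. Then $T\circ C$ is a two-parameter random time change, and $\cF_{T(C(t))}=\cG_{C(t)}$ for all $t\geq0$.
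\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:generating} with $S=C(t)$.
\end{proof}

In particular, we may take for $C$ the inverse of any continuous, strictly increasing and unbounded additive functional of $X$. So two Brownian motions also suffice for diffusions with sticky vertices, and for the time changes of Walsh Brownian motion with speed measures that depend on the ray.

In \cite{BZZ} the clocks add up to $t$ exactly. The second consequence is that this normalization can be kept at the price of one more parameter, whatever the number of edges.

\begin{cor}\label{cor:three}
Let $B^3$ be a Brownian motion independent of $(B^1,B^2)$, and let $T_3(t):=t-T_1(t)-T_2(t)$. Then $\bar T=(T_1,T_2,T_3)$ is a three-parameter random time change for the filtration $(\bar\cF_s)$ of $(B^1,B^2,B^3)$, and $X$ is a diffusion in $(\bar\cF_{\bar T(t)})$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm}(ii), $T_3$ is non-decreasing. For $A\in\cG_t$, the event $A\cap\{T_3(t)\leq s_3\}$ belongs to $\cG_t=\cF_{T(t)}$. Hence $A\cap\{\bar T(t)\leq s\}\in\cF_{(s_1,s_2)}$. So $\bar T(t)$ is a stopping point and $\cG_t\subset\bar\cF_{\bar T(t)}$.

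Conversely, let $A\in\bar\cF_{\bar T(t)}$. Letting $s_3\to\infty$, we see that $A\cap\{T(t)\leq(s_1,s_2)\}$ belongs to $\cF_{(s_1,s_2)}\vee\sigma(B^3)$, up to null sets. Repeat the proof of the converse inclusion in Lemma~\ref{lem:generating}, with $\cE(f)$ multiplied by a bounded function of $B^3$. This shows that $A\in\cG_t\vee\sigma(B^3)$, up to null sets. Since $B^3$ is independent of $X$, the Markov property follows.
\end{proof}

We close with a question that the proof leaves open. Theorem~\ref{thm} makes the total idle time of the two clocks arbitrarily small in expectation, but not zero. The game uses this freedom in an essential way, since it writes signs of one size $\kappa$ while $X$ makes moves of very different sizes. We do not know whether two Brownian motions still suffice for every $N$ under the exact constraint $T_1(t)+T_2(t)=t$.

\end{document}
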